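\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\Sp}{\sf Sp}
\DeclareMathOperator{\supp}{\sf supp}
\DeclareMathOperator{\rt}{\sf rt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\soc}{soc}

\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ul}{\underline}
\newcommand{\lato}{L_{\mathrm{open}}}
\newcommand{\latl}{L_{\mathrm{loc}}}
\newcommand{\latfl}{L_{\mathrm{f.loc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defs}{Definition}

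\numberwithin{equation}{section}

\begin{document}

\title{Realizing lattices of localizations of Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every frame is shown to be the lattice of all localizing
subcategories of a Grothendieck category. The Gabriel spectrum of the
category can be prescribed at the same time, and so can its Boolean
spectrum. As an application, every topological space is recovered as
the Gabriel spectrum of a Grothendieck category whose localizing
subcategories are classified by the open subsets. Also, the topology
of a Hausdorff space is proved to be the lattice of finite
localizations of a locally finitely presented Grothendieck category
exactly when the space is a $k$-space, and of a ring exactly when the
space is compact.
\end{abstract}

\maketitle

\thispagestyle{empty} \pagestyle{plain} \tableofcontents

\section{Introduction}

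P.~Gabriel~\cite{Ga} attached two invariants to a Grothendieck
category $\cc C$: the lattice $\latl(\cc C)$ of its localizing
subcategories and the set $\Sp\cc C$ of isomorphism classes of its
indecomposable injective objects. They are linked by the map
   \begin{equation}\label{gabr}
    \latl(\cc C)\ni\cc S\longmapsto O(\cc S)=
    \{E\in\Sp\cc C\mid E\textrm{ has a non-zero subobject in }\cc S\},
   \end{equation}
whose values are the open sets of the {\it Gabriel spectrum\/}
$\Sp_{gab}\cc C$. For $\cc C=\Qcoh(X)$ with $X$ a noetherian scheme,
these data recover the underlying space of $X$.
Garkusha--Prest~\cite{GP} and Garkusha~\cite{G2} removed the
noetherian hypothesis by passing to the sublattice $\latfl(\cc C)$ of
localizing subcategories of finite type. If $X$ is quasi-compact and
quasi-separated, the tensor localizing subcategories of finite type
in $\Qcoh(X)$ correspond to the open subsets of the Hochster dual of
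$X$.

These theorems are the reason why a Grothendieck category is treated
as a non-commutative space, with its lattice of localizations as the
topology. For commutative rings one knows exactly which topologies
occur: by Hochster's theorem~\cite{Hoc} they are those of the spectral
spaces. The purpose of this paper is to answer the same question for
Grothendieck categories.

One restriction is classical. The lattice $\latl(\cc C)$ is a {\it
frame}, that is, a complete lattice in which finite meets distribute
over arbitrary joins (see Golan--Simmons~\cite{GS} and
Borceux--Kelly~\cite{BK}). This frame may have no points at all
(see~\cite{Kr2}). In the other direction, Kanda~\cite{Ka1,Ka2} proved
that every Alexandroff $T_0$-space is the atom spectrum of a
Grothendieck category, the atom spectrum being a subspace of the
Gabriel spectrum. The obvious candidate for realizing a general space
$X$, the category of sheaves of vector spaces on $X$, does not work.
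By a theorem of Harsu and Hyry~\cite{HH} its Gabriel spectrum is
always Hausdorff and totally disconnected.

Our main result says that the classical restriction is the only one.
A {\it frame map\/} is a map preserving finite meets and arbitrary
joins. For example, \eqref{gabr} is a frame map into the power set of
$\Sp\cc C$. Throughout the paper $k$ is an arbitrary field.

\begin{theo}[Realization]
Let $L$ be a frame, $X$ a set, and $\phi$ a frame map from $L$ to the
power set of $X$. Then there is a $k$-linear Grothendieck category
$\cc C$ together with
\begin{enumerate}
\item a lattice isomorphism $L\to\latl(\cc C)$, $v\mapsto\cc S_v$, and
\item a bijection $X\to\Sp\cc C$, $x\mapsto E_x$,
\end{enumerate}
such that $O(\cc S_v)=\{E_x\mid x\in\phi(v)\}$ for all $v\in L$. In
particular, a lattice is isomorphic to the lattice of localizing
subcategories of a Grothendieck category if and only if it is a frame.
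\end{theo}

We deduce this from a finer statement. The frame $\latl(\cc C)$ is a
subframe of a complete Boolean algebra $B(\cc C)$, the Boolean
spectrum studied by Krause~\cite{Kr2}. Theorem~\ref{pair} shows that
every pair consisting of a complete Boolean algebra and a subframe
arises in this way.

Write $\lato(X)$ for the frame of open subsets of a topological space
$X$. The case $L=\lato(X)$ gives the following theorem, in which no
separation, compactness or sobriety condition is imposed.

\begin{theo}[Reconstruction]
With every topological space $X$ there is associated a Grothendieck
category $\cc C_X$ such that $\Sp_{gab}\cc C_X$ is homeomorphic to $X$
and \eqref{gabr} is a bijection between
\begin{enumerate}
\item the set of all localizing subcategories of $\cc C_X$,
\item the set of all open subsets of $X$.
\end{enumerate}
\end{theo}

We next turn to finite localizations. For a locally finitely presented
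Grothendieck category, $\latfl(\cc C)$ is the frame of open sets of a
topological space~\cite[Theorem~3.5]{G2}. This space has a basis of
quasi-compact open sets if $\cc C$ is locally coherent
(Herzog~\cite{H}, Krause~\cite{Kr1}) or is the module category of a
commutative ring~\cite{GP}. In general it can be, for instance, a
sphere.

\begin{theo}[Finite localizations]
Let $X$ be a Hausdorff space.
\begin{enumerate}
\item There is a locally finitely presented Grothendieck category
$\cc C$ with $\latfl(\cc C)\cong\lato(X)$ if and only if $X$ is a
$k$-space.
\item There is a unital ring $R$ with $\latfl(\Mod R)\cong\lato(X)$ if
and only if $X$ is compact.
\end{enumerate}
\end{theo}

Here a {\it $k$-space\/} has its usual meaning, unrelated to the field
$k$: a subset is open as soon as it meets every compact subset $K$ in
an open subset of $K$.

The Realization Theorem is proved by equipping sheaves on a complete
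Boolean algebra $B\supseteq L$ with two operations. Together they
force the support of every object to lie in $L$, and they force every
non-zero object to contain an object built from a tree. The idea of
nesting copies of objects inside one another is taken from Kanda's
colored quivers~\cite{Ka1}. Our construction differs in that one of
the operations is defined only as a germ along a filter, somewhat as
in Makkai's ultracategories~\cite{M}. This is what gives control of
all localizing subcategories, whether or not they are detected by
points.

We also show that every frame is an upper interval in the lattice of
hereditary torsion theories of a ring (Corollary~\ref{interval}). The
whole lattice $\latl(\Mod R)$, on the other hand, is subject to a
restriction beyond the obvious one of being atomic
(Proposition~\ref{obstr}). We do not obtain a complete list of the
frames $\latl(\Mod R)$, nor of the frames $\latfl(\cc C)$ outside the
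Hausdorff case.

\section{Localizing subcategories and natural classes}

We fix notation and recall the necessary conditions which will turn
out to be sufficient. General references are~\cite{Ga,St}.

Let $\cc C$ be a Grothendieck category. A full subcategory $\cc S$ is
{\it localizing\/} if it is closed under subobjects, quotient objects,
extensions and direct sums. We write $t_{\cc S}(M)$ for the largest
subobject of $M$ lying in $\cc S$, and call $M$ {\it $\cc
S$-torsionfree\/} if $t_{\cc S}(M)=0$. The object $M/t_{\cc S}(M)$ is
always $\cc S$-torsionfree. The localizing subcategory generated by
$M$ is denoted by $\surd M$, and the injective hull of $M$ by $E(M)$.

The subcategory
   $$\cc T(M)=\{N\in\cc C\mid\Hom(N,E(M))=0\}$$
is the largest localizing subcategory for which $M$ is torsionfree.
Consequently,
   \begin{equation}\label{join}
    M\textrm{ is }\textstyle(\bigvee_i\cc S_i)\textrm{-torsionfree}
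    \iff M\textrm{ is }\cc S_i\textrm{-torsionfree for all }i.
   \end{equation}
A non-zero object is {\it uniform\/} if any two of its non-zero
subobjects have non-zero intersection. The indecomposable injectives
are the injective hulls of the uniform objects. From this
and~\eqref{join} one sees that~\eqref{gabr} is a frame map.

\begin{rem}
In~\cite[Proposition~2.4]{G2} the map~\eqref{gabr} is stated to be
injective for every Grothendieck category. Some hypothesis is needed,
since there are non-zero Grothendieck categories without
indecomposable injectives~\cite{GO}. That statement is not used here.
\end{rem}

\begin{defs}
A class $\cc N$ of objects of $\cc C$, closed under isomorphisms, is
{\it natural\/} if the following holds: an object $M$ lies in $\cc N$
if and only if every non-zero subobject of $M$ has a non-zero
subobject in $\cc N$.
\end{defs}

A natural class is closed under subobjects. Preorder the non-zero
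objects by embeddability. Every non-zero object contains a non-zero
quotient of a fixed generator, so the natural classes correspond to
the regular open subsets of the preordered set of such quotients. They
therefore form a complete Boolean algebra $B(\cc C)$. Meets are
intersections. The join of a family $\cc N_i$ consists of the objects
all of whose non-zero subobjects have a non-zero subobject in some
$\cc N_i$. The natural classes can also be described as the classes
closed under subobjects, direct sums and essential extensions, and
they are studied in this form in~\cite{DZ,Kr2}.

For a localizing subcategory $\cc S$ put
   $$\iota(\cc S)=\{M\in\cc C\mid t_{\cc S}(M)\textrm{ is essential in }M\}.$$
This is the smallest natural class containing $\cc S$.

\begin{prop}[cf.~\cite{Kr2}]\label{nec}
The map $\iota:\latl(\cc C)\to B(\cc C)$ is injective and preserves
finite meets and arbitrary joins.
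\end{prop}

\begin{proof}
Finite meets are preserved because the intersection of two essential
subobjects is essential. Joins are preserved by~\eqref{join}. Suppose
$\iota(\cc S)\subseteq\iota(\cc S')$ and $M\in\cc S$. Then $M/t_{\cc
S'}(M)$ is an $\cc S'$-torsionfree object of $\iota(\cc S')$, hence
zero. So $\cc S\subseteq\cc S'$.
\end{proof}

\section{The category $\cc C(B,L)$}

In Sections 3--5 we fix a complete Boolean algebra $B$ and a {\it
subframe\/} $L\subseteq B$. Thus $L$ contains $0$ and $1$ and is
closed under finite meets and arbitrary joins.

A {\it partition\/} of $a\in B$ is a family of pairwise disjoint
non-zero elements with join $a$. By a {\it sheaf\/} we mean a sheaf of
$k$-vector spaces on $B$, that is, a presheaf $M$ such that
$M(a)\to\prod_iM(a_i)$ is bijective for every partition $(a_i)$ of
every $a\in B$. ``Locally on $a$" means ``on the members of some
partition of $a$". We use the following elementary facts.

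\begin{enumerate}
\item The sheaves form a Grothendieck category. Each functor
$M\mapsto M(a)$ is exact, because lifts of a section along a partition
can always be glued.

\item For a vector space $V$, the constant sheaf $\ul V$ has as
sections the locally constant $V$-valued sections. The functor
$V\mapsto\ul V$ is exact, and $V\to\ul V(a)$ is injective for
$a\neq0$.

\item Let $k_a\subseteq\ul k$ be the subsheaf generated by the section
$1$ over $a$. Then $\Hom(k_a,M)=M(a)$, and the subsheaves of $k_a$ are
the $k_c$ with $c\leq a$. A section $m\in M(a)$ defines a monomorphism
$k_a\to M$ if and only if it is {\it nowhere zero}, that is,
$m|_c\neq0$ for all $0\neq c\leq a$.

\item The {\it support\/} $\supp M$ is the complement of the largest
$c\in B$ with $M(c)=0$. It is the largest element over which $M$ has a
nowhere zero section. The support of an extension, or of a direct sum,
is the join of the supports of its constituents.
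\end{enumerate}

Our operations will be indexed by the set of {\it labels}
   $$\Lambda=\{(b,u,n)\in B\times L\times\bb N\mid 0\neq b\leq u\}.$$
We write $e=(b_e,u_e,n_e)$ for a label and put
$\Lambda_a=\{e\in\Lambda\mid b_e\leq a\}$. For $(a,u,n)\in\Lambda$ let
   $$\Lambda(a,u,n)=\{e\in\Lambda\mid b_e\leq a,\ u_e\leq u,\ n_e\geq n\}.$$

\begin{defs}
A subset $J\subseteq\Lambda_a$ is {\it large\/} in $\Lambda_a$ if there
are labels $(a_i,u_i,n_i)$ such that $(a_i)$ is a partition of $a$ and
$\Lambda(a_i,u_i,n_i)\subseteq J$ for all $i$. A statement holds for
{\it almost all\/} $e\in\Lambda_a$ if it holds on a large subset.
\end{defs}

\begin{lem}\label{large}
Let $a\in B$.
\begin{enumerate}
\item The large subsets of $\Lambda_a$ are closed under finite
intersections and supersets, and $\Lambda_a\setminus\{e\}$ is large
for every label $e$.
\item If $J$ is large in $\Lambda_a$ and $c\leq a$, then
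$J\cap\Lambda_c$ is large in $\Lambda_c$. If $(a_i)$ is a partition of
$a$, then $J\subseteq\Lambda_a$ is large provided that each
$J\cap\Lambda_{a_i}$ is large in $\Lambda_{a_i}$.
\item If $J$ is large in $\Lambda_a$, then $\bigvee_{e\in J}b_e=a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), pass to the common refinement of two partitions and note
that, when $a\wedge a'\neq0$,
   $$\Lambda(a,u,n)\cap\Lambda(a',u',n')=
     \Lambda(a\wedge a',u\wedge u',\max(n,n')).$$
Also, $e\notin\Lambda(a,1,n_e+1)$. For (2), intersect a partition with
$c$, respectively combine partitions of the $a_i$. Assertion (3) holds
because $(a_i,u_i,n_i)\in\Lambda(a_i,u_i,n_i)$.
\end{proof}

With a sheaf $M$ we associate a vector space $W(M)$ and a presheaf
$\Phi(M)$:
   $$W(M)=\bigoplus_{e\in\Lambda}M(b_e),\qquad
     \Phi(M)(a)=\Bigl(\prod_{e\in\Lambda_a}M(u_e)\Bigr)\Big/\sim.$$
Here two families are identified if they agree for almost all
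$e\in\Lambda_a$. Restriction from $a$ to $c$ forgets the entries with
$e\notin\Lambda_c$. We write $\epsilon_e:M(b_e)\to W(M)$ for the
inclusion of the summand indexed by $e$, and $[m_e]_e$ for the class
of a family $(m_e)$. Such a family need only be given on a large set.

If $(a_i)$ is a partition of $a$, then the sets $\Lambda_{a_i}$ are
pairwise disjoint, so Lemma~\ref{large}(2) shows that $\Phi(M)$ is a
sheaf. The functors $M\mapsto\ul{W(M)}$ and $M\mapsto\Phi(M)$ are
exact, because section functors are exact and so are sums, products
and direct limits of vector spaces.

Let $\cc D$ be the category of sheaves $M$ equipped with two morphisms
of sheaves
   $$r:M\to\ul{W(M)},\qquad s:M\to\Phi(M).$$
A morphism in $\cc D$ is a morphism of sheaves $f$ such that
$rf=\ul{W(f)}\,r$ and $sf=\Phi(f)s$. Colimits of sheaves inherit $r$
and $s$ by their universal property, and kernels inherit them by
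exactness of the two functors. Hence $\cc D$ is a cocomplete
$k$-linear abelian category with exact direct limits, in which kernels
and colimits are those of the underlying sheaves. The subobjects of
$M$ are the subsheaves $M'$ with $r(M')\subseteq\ul{W(M')}$ and
$s(M')\subseteq\Phi(M')$.

For $M\in\cc D$ define an increasing chain of subsheaves by
   $$M_0=0,\qquad M_{n+1}=r^{-1}\bigl(\ul{W(M_n)}\bigr).$$
In particular $M_1=\kr r$. These subsheaves need not be subobjects.

\begin{defs}
The category $\cc C(B,L)$ is the full subcategory of those $M\in\cc D$
which satisfy the following two axioms.
\begin{enumerate}
\item[(A1)] The sheaf $M$ is the sum of its subsheaves $M_n$.
\item[(A2)] If $m\in M(a)$ and $s(m)=[m_e]_e$, then
   $$r(m_e)=\epsilon_e(m|_{b_e})\quad\textrm{for almost all }e\in\Lambda_a,$$
where the right hand side is regarded as a constant section of
$\ul{W(M)}$ over $u_e$.
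\end{enumerate}
\end{defs}

Informally, $s$ makes copies of a section over arbitrarily small
elements of $L$ containing it, and $r$ recovers the section from any
non-zero piece of a copy.

For any $M\in\cc D$, the sections $m$ which satisfy the condition in
(A2) form a subsheaf, by Lemma~\ref{large}. So it is enough to check
(A2) on a family of sections generating the sheaf $M$.

\begin{prop}\label{groth}
The subcategory $\cc C(B,L)$ is closed in $\cc D$ under subobjects,
quotient objects and direct sums. It is a Grothendieck category.
\end{prop}

\begin{proof}
Let $M'\subseteq M$ be a subobject in $\cc D$. The exact functor
$\ul{W(-)}$ preserves intersections of two subsheaves, so induction
gives $M'_n=M'\cap M_n$. Thus (A1) passes to $M'$. So does (A2),
because $\ul{W(M')}\to\ul{W(M)}$ is a monomorphism.

A morphism $M\to M''$ in $\cc D$ maps $M_n$ into $M''_n$, and it maps
sections satisfying the condition in (A2) to sections satisfying it.
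Hence both axioms pass to quotients and to direct sums. It follows
that $\cc C(B,L)$ is a cocomplete abelian category with exact direct
limits.

It remains to find generators. Let $\kappa=|B|+\aleph_0$, so that
$|\Lambda|\leq\kappa$. For each section $m$ of an object $M$ choose a
family representing $s(m)$ and a partition on whose members $r(m)$ is
constant. The entries of this family and the components of these
constants form a set of at most $\kappa$ sections of $M$. Starting
from one section and iterating countably many times, we obtain a set
of at most $\kappa$ sections. Let $M'$ be the subsheaf they generate.
The morphisms $r$ and $s$ send its generators into the subsheaves
$\ul{W(M')}$ and $\Phi(M')$, so $M'$ is a subobject. Thus every object
is a sum of subobjects whose underlying sheaves are generated by at
most $\kappa$ sections. Up to isomorphism such objects form a set.
\end{proof}

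\begin{lem}\label{open}
For every $M\in\cc C(B,L)$ one has $\supp M\in L$.
\end{lem}

\begin{proof}
Put $a=\supp M$. Choose a nowhere zero section $m\in M(a)$ and write
$s(m)=[m_e]_e$. By (A2) there is a large set $J\subseteq\Lambda_a$ such
that $r(m_e)$ is a non-zero constant for all $e\in J$. For these $e$
the section $m_e\in M(u_e)$ is nowhere zero, so $u_e\leq a$. By
Lemma~\ref{large}(3),
   $$a=\bigvee_{e\in J}b_e\leq\bigvee_{e\in J}u_e\leq a.$$
Hence $a$ is a join of elements of $L$.
\end{proof}

\section{Tree objects}

In this section we construct the objects from which all objects of
$\cc C(B,L)$ are built. We consider finite words in the alphabet
$\Lambda$ and denote the empty word by $\emptyset$.

\begin{defs}
Let $0\neq a\in B$. Put $a_\emptyset=a$, and $a_{\gamma e}=u_e$ for a
word $\gamma$ and a label $e$. A {\it tree with root $a$\/} is a set of
words $\Gamma$ which contains $\emptyset$, is closed under initial
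segments, and has the property that for each $\gamma\in\Gamma$ the set
   $$J_\gamma=\{e\in\Lambda\mid\gamma e\in\Gamma\}$$
is a large subset of $\Lambda_{a_\gamma}$.
\end{defs}

For example, let $0\neq v\in L$. Starting with $a_\emptyset=v$ and
setting $J_\gamma=\Lambda(a_\gamma,v,0)$ at each step, we get a tree
$\Gamma_v$ with root $v$ in which $a_\gamma\leq v$ for all $\gamma$.

Given a tree $\Gamma$, consider the sheaf
   $$N(\Gamma)=\bigoplus_{\gamma\in\Gamma}k_{a_\gamma}$$
with its canonical generators $x_\gamma\in N(\Gamma)(a_\gamma)$. Since
$\Hom(k_c,M)=M(c)$, the formulas
   \begin{equation}\label{tree}
    r(x_\emptyset)=0,\qquad
    r(x_{\gamma e})=\epsilon_e(x_\gamma|_{b_e}),\qquad
    s(x_\gamma)=[x_{\gamma e}]_{e\in J_\gamma}
   \end{equation}
make $N(\Gamma)$ an object of $\cc D$. The generators satisfy the
condition in (A2), and $x_\gamma$ is a section of $N(\Gamma)_{n+1}$ if
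$\gamma$ has length $n$. So $N(\Gamma)\in\cc C(B,L)$. We call it a {\it
tree object with root $a$}. Note that
   \begin{equation}\label{suppN}
    \supp N(\Gamma)=\bigvee_{\gamma\in\Gamma}a_\gamma,\qquad
    \supp N(\Gamma_v)=v.
   \end{equation}

\begin{lem}\label{ker}
If $\Gamma$ has root $a$, then $N(\Gamma)_1$ is the summand $k_a$
generated by $x_\emptyset$.
\end{lem}

\begin{proof}
The vectors $\epsilon_e(x_\gamma|_{b_e})\in W(N(\Gamma))$ with $\gamma
e\in\Gamma$ are linearly independent. Indeed, vectors with different
$e$ lie in different summands of $W(N(\Gamma))$. For a fixed $e$, the
$x_\gamma|_{b_e}$ are non-zero sections of different summands of
$N(\Gamma)$, because $0\neq b_e\leq a_\gamma$.

A section of $N(\Gamma)$ is locally a finite sum
$\sum\lambda_\delta x_\delta|_c$, where $\lambda_\delta\in k$ and
$0\neq c\leq a_\delta$ for all $\delta$ occurring. Its image under $r$
is the constant section $\sum\lambda_{\gamma
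e}\epsilon_e(x_\gamma|_{b_e})$ over $c$. This vanishes if and only if
$\lambda_\delta=0$ for all $\delta\neq\emptyset$.
\end{proof}

We extend the notion of root to all objects of $\cc C(B,L)$ by setting
   $$\rt M=\supp M_1\in B.$$
If $M'\subseteq M$, then $\rt M'\leq\rt M$. If $M_1=0$, then $M_n=0$
for all $n$ by induction. So (A1) gives
   \begin{equation}\label{root}
    \rt M=0\iff M=0.
   \end{equation}

\begin{lem}\label{embed}
Let $M\in\cc C(B,L)$ and $0\neq a\leq\rt M$. Then $M$ contains a tree
object with root $a$. In particular, every non-zero object contains a
tree object.
\end{lem}

\begin{proof}
Choose a nowhere zero section $m_\emptyset\in M_1(a)$. We construct a
tree $\Gamma$ and sections $m_\gamma\in M(a_\gamma)$ by induction on
the length of $\gamma$. Given $m_\gamma$, axiom (A2) provides a large
set $J_\gamma\subseteq\Lambda_{a_\gamma}$ and sections $m_{\gamma e}\in
M(u_e)$, $e\in J_\gamma$, such that
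   $$s(m_\gamma)=[m_{\gamma e}]_{e\in J_\gamma},\qquad
     r(m_{\gamma e})=\epsilon_e(m_\gamma|_{b_e})\quad
     \textrm{for all }e\in J_\gamma.$$
Comparison with~\eqref{tree} shows that $x_\gamma\mapsto m_\gamma$
defines a morphism $N(\Gamma)\to M$ in $\cc C(B,L)$. Let $K$ be its
kernel. By Lemma~\ref{ker} and the choice of $m_\emptyset$ we have
$K_1=K\cap N(\Gamma)_1=0$. Hence $K=0$ by~\eqref{root}.
\end{proof}

\begin{lem}\label{quot}
Let $\Gamma$ be a tree and $\gamma\in\Gamma$. Then $N(\Gamma)$ has a
quotient which is a tree object with root $a_\gamma$.
\end{lem}

\begin{proof}
The set $\Delta=\{\delta\mid\gamma\delta\in\Gamma\}$ is a tree with
root $a_\gamma$. We may assume $\gamma=\beta e$ is non-empty. Define an
epimorphism of sheaves $f:N(\Gamma)\to N(\Delta)$ by sending
$x_{\gamma\delta}$ to $x_\delta$ and all other generators to zero.

By~\eqref{tree}, compatibility of $f$ with $r$ is clear on all
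generators but $x_\gamma$, and compatibility with $s$ is clear on all
generators but $x_\beta$. For $x_\gamma$ we have
   $$rf(x_\gamma)=r(x_\emptyset)=0=\epsilon_e(f(x_\beta)|_{b_e}).$$
For $x_\beta$, the family $(f(x_{\beta e'}))_{e'\in J_\beta}$ vanishes
except at $e'=e$. By Lemma~\ref{large}(1) its class is
$0=sf(x_\beta)$.
\end{proof}

\begin{lem}\label{common}
Let $\Gamma,\Gamma'$ be trees with roots $a,a'$ and let $0\neq c\leq
a\wedge a'$. Then there is a tree object with root $c$ which embeds in
both $N(\Gamma)$ and $N(\Gamma')$.
\end{lem}

\begin{proof}
Let $\Delta$ consist of $\emptyset$ and of those words in
$\Gamma\cap\Gamma'$ whose first letter lies in $\Lambda_c$. By
Lemma~\ref{large} this is a tree with root $c$. Send $x_\emptyset$ to
$x_\emptyset|_c$, and $x_\delta$ to $x_\delta$ for
$\delta\neq\emptyset$. This gives monomorphisms of sheaves from
$N(\Delta)$ to $N(\Gamma)$ and to $N(\Gamma')$. They commute with $r$
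by~\eqref{tree}. They commute with $s$ because the class of a family
does not change when it is restricted to a large set.
\end{proof}

\section{The classification theorem}

We can now determine all localizing subcategories of $\cc C(B,L)$.

\begin{thm}[Classification]\label{class}
The maps
   $$v\longmapsto\cc S_v=\{M\in\cc C(B,L)\mid\supp M\leq v\}
     \quad\textrm{and}\quad
     \cc S\longmapsto\bigvee_{M\in\cc S}\supp M$$
are mutually inverse lattice isomorphisms between $L$ and
$\latl(\cc C(B,L))$.
\end{thm}

\begin{proof}
Exact sequences and direct sums are computed on the underlying
sheaves, so $\cc S_v$ is localizing for every $v\in B$. The second map
takes values in $L$ by Lemma~\ref{open}. Both maps preserve order, and
by~\eqref{suppN} their composite $L\to L$ is the identity.

Let $\cc S$ be localizing and put $v=\bigvee_{M\in\cc S}\supp M$. Then
$\cc S\subseteq\cc S_v$. We claim that every non-zero $M\in\cc S_v$ has
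a non-zero subobject in $\cc S$.

By Lemma~\ref{embed}, $M$ contains a tree object $N(\Gamma)$. Its root
$a$ satisfies $0\neq a\leq v$, so there is $M'\in\cc S$ with
$a\wedge\supp M'\neq0$. In other words, $M'$ does not lie in the
localizing subcategory $\cc T=\cc S_{\neg a}$. The non-zero object
$M'/t_{\cc T}(M')$ contains a tree object $N(\Gamma')$. This tree
object lies in $\cc S$ and not in $\cc T$. By~\eqref{suppN} there is
$\gamma\in\Gamma'$ with $a\wedge a_\gamma\neq0$, where $a_\gamma$
refers to $\Gamma'$. By Lemma~\ref{quot}, $\cc S$ contains a tree
object with root $a_\gamma$. By Lemma~\ref{common} this object has a
non-zero subobject in common with $N(\Gamma)$. The claim follows.

Now let $M\in\cc S_v$ be arbitrary. The object $M/t_{\cc S}(M)$ lies in
$\cc S_v$ and is $\cc S$-torsionfree, so it is zero by the claim.
Therefore $\cc S=\cc S_v$.
\end{proof}

The same lemmas give the natural classes and the indecomposable
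injectives.

\begin{prop}\label{bool}
The map
   $$a\longmapsto\cc N_a=\{M\in\cc C(B,L)\mid\rt M\leq a\}$$
is an isomorphism from $B$ onto $B(\cc C(B,L))$, and $\iota(\cc
S_v)=\cc N_v$ for all $v\in L$.
\end{prop}

\begin{proof}
The class $\cc N_a$ is closed under subobjects. If $M\notin\cc N_a$,
then by Lemma~\ref{embed} it contains a tree object with root $\neg
a\wedge\rt M$. By~\eqref{root} this tree object has no non-zero
subobject in $\cc N_a$. So $\cc N_a$ is natural. Every non-zero element
of $B$ is the root of a tree object, by Lemma~\ref{embed} applied to
$N(\Gamma_1)$. Hence $\cc N_a\subseteq\cc N_{a'}$ if and only if $a\leq
a'$.

Let $\cc N$ be a natural class and put $a=\bigvee_{M\in\cc N}\rt M$.
Then $\cc N\subseteq\cc N_a$. If $M$ is a non-zero object of $\cc N_a$,
then $\rt M\wedge\rt M'\neq0$ for some $M'\in\cc N$. By
Lemmas~\ref{embed} and~\ref{common}, $M$ and $M'$ have a common
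non-zero subobject, and this subobject lies in $\cc N$. The same
applies to every non-zero subobject of $M$, so $M\in\cc N$. Thus $\cc
N=\cc N_a$.

Finally, $\cc S_v\subseteq\cc N_v$ implies $\iota(\cc S_v)\subseteq\cc
N_v$. Equality holds because, for $v\neq0$, the object
$N(\Gamma_v)\in\cc S_v$ has root $v$.
\end{proof}

\begin{prop}\label{inj}
For an atom $a$ of $B$ let $E_a$ be the injective hull of a tree object
with root $a$. Then $a\mapsto E_a$ is a well defined bijection from the
set of atoms of $B$ onto $\Sp\cc C(B,L)$. For $v\in L$ one has $E_a\in
O(\cc S_v)$ if and only if $a\leq v$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a tree with root $a$. If $a$ is an atom, then $k_a$ is
a simple sheaf. By Lemma~\ref{ker} and~\eqref{root}, every non-zero
subobject of $N(\Gamma)$ then contains $x_\emptyset$, so $N(\Gamma)$ is
uniform. If $a$ is not an atom, Lemma~\ref{embed} gives two non-zero
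subobjects of $N(\Gamma)$ with disjoint roots, and their intersection
is zero by~\eqref{root}. Thus $N(\Gamma)$ is uniform if and only if $a$
is an atom.

So $E_a$ is indecomposable, and by Lemma~\ref{common} it does not
depend on the choice of the tree. Every indecomposable injective is
uniform and contains a tree object, hence is of the form $E_a$. Tree
objects whose roots are distinct atoms have no common non-zero
subobject, so the $E_a$ are pairwise non-isomorphic.

Since $N(\Gamma)$ is uniform, $E_a\in O(\cc S_v)$ if and only if
$N(\Gamma)\in\iota(\cc S_v)$. By Proposition~\ref{bool} this means
$a\leq v$.
\end{proof}

\section{Realizing frames and spaces}

Proposition~\ref{nec}, Theorem~\ref{class} and Proposition~\ref{bool}
together give the following characterization.

\begin{thm}\label{pair}
Let $B$ be a complete Boolean algebra and $L$ a subset of $B$. The
following conditions are equivalent:
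\begin{enumerate}
\item there are a Grothendieck category $\cc C$ and an isomorphism
$B\cong B(\cc C)$ which maps $L$ onto $\iota(\latl(\cc C))$;
\item $L$ is a subframe of $B$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of the Realization Theorem]
Every frame is a subframe of a complete Boolean algebra
(Funayama~\cite{F}; see~\cite[II.2]{Jo}). Every complete Boolean
algebra is a complete subalgebra of an atomless one, namely of the
completion of its free product with a countable atomless Boolean
algebra. So there is an injective frame map $j:L\to B_0$ with $B_0$ an
atomless complete Boolean algebra.

Let $B$ be the product of $B_0$ and the power set of $X$. The map
$v\mapsto(j(v),\phi(v))$ identifies $L$ with a subframe of $B$. The
atoms of $B$ are the elements $(0,\{x\})$ with $x\in X$, and such an
atom lies below $v$ if and only if $x\in\phi(v)$. By
Theorem~\ref{class} and Proposition~\ref{inj}, the category $\cc
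C(B,L)$ has the required properties. For the last assertion take
$X=\emptyset$, and use Proposition~\ref{nec} for the converse.
\end{proof}

\begin{proof}[Proof of the Reconstruction Theorem]
Let $B$ be the power set of $X$ and put $\cc C_X=\cc C(B,\lato(X))$.
The atoms of $B$ are the points of $X$. Now apply Theorem~\ref{class}
and Proposition~\ref{inj}.
\end{proof}

\begin{rem}
For example, there is a Grothendieck category whose localizing
subcategories form the chain $[0,1]$, and one whose Gabriel spectrum is
Euclidean $n$-space. Even when the Gabriel spectrum classifies all
localizing subcategories, it need not be $T_0$, and its irreducible
closed subsets need not have generic points. On the other hand, every
frame, with or without points, is realized by a category having no
indecomposable injectives.
\end{rem}

\section{Finite localizations}

In this section $\cc C$ is a locally finitely presented Grothendieck
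category. A localizing subcategory $\cc S$ is {\it of finite type\/} if
the section functor $\cc C/\cc S\to\cc C$ preserves directed unions.
This is equivalent to each of the following conditions
(see~\cite[5.8]{G} and~\cite[\S11.1]{P}).
\begin{enumerate}
\item[(F1)] Direct limits of $\cc S$-torsionfree objects are $\cc
S$-torsionfree.
\item[(F2)] If $P$ is finitely generated and $P/H\in\cc S$, then
$P/H_0\in\cc S$ for some finitely generated subobject $H_0\subseteq H$.
\end{enumerate}
By (F2) the set $\latfl(\cc C)$ is closed under finite intersections.
By (F1) and~\eqref{join} it is closed under arbitrary joins. So it is a
subframe of $\latl(\cc C)$, as in~\cite[\S3]{G2}.

We begin with the necessary conditions.

\begin{lem}\label{compact}
Let $(\cc S_i)$ be a directed family in $\latfl(\cc C)$. A finitely
generated object $M$ of $\bigvee_i\cc S_i$ lies in some $\cc S_i$.
\end{lem}

\begin{proof}
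Put $T=\sum_it_{\cc S_i}(M)$. For each $i$, the object $M/T$ is the
direct limit of the objects $M/t_{\cc S_j}(M)$ with $\cc
S_j\supseteq\cc S_i$. So it is $\cc S_i$-torsionfree by (F1).
By~\eqref{join} it follows that $M/T=0$. Since $M$ is finitely
generated, $M=t_{\cc S_i}(M)$ for some $i$.
\end{proof}

\begin{prop}\label{kspace}
Let $X$ be a Hausdorff space with $\lato(X)\cong\latfl(\cc C)$. Then
$X$ is a $k$-space. If $\cc C=\Mod R$ for a unital ring $R$, then $X$
is compact.
\end{prop}

\begin{proof}
Denote the isomorphism by $U\mapsto\cc S_U$, and let $M$ be finitely
generated. The open sets $U$ with $M\in\cc S_U$ form a filter. By
Lemma~\ref{compact}, if it contains a directed union, then it contains
a member of that union. The Hofmann--Mislove theorem~\cite{HM} says
that such a filter on a sober space, and in particular on a Hausdorff
space, is the filter of open neighbourhoods of a compact set. So there
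is a compact set $K(M)\subseteq X$ with
   $$M\in\cc S_U\iff K(M)\subseteq U.$$
If $M'$ is a finitely generated subquotient of $M$, then
$K(M')\subseteq K(M)$. If $\cc C=\Mod R$, then $R\in\cc S_U$ only for
$U=X$. In this case $X=K(R)$ is compact.

Let $V\subseteq X$ meet every compact set in a relatively open subset.
For each finitely generated $P$ choose an open set $W_P$ with $W_P\cap
K(P)=V\cap K(P)$. Consider the localizing subcategory
   $$\cc T=\bigcap_{y\notin V}\cc S_{X\setminus\{y\}}.$$
A finitely generated object $M$ lies in $\cc T$ if and only if
$K(M)\subseteq V$. Hence
   \begin{equation}\label{agree}
    M\in\cc T\iff M\in\cc S_{W_P}
   \end{equation}
for every finitely generated subquotient $M$ of $P$. Since each $\cc
S_{W_P}$ satisfies (F2), so does $\cc T$. Therefore $\cc T=\cc S_U$ for
an open set $U$. By the definition of $\cc T$ we have $U\subseteq V$.

Let $x\in V$. Since $\cc S_{X\setminus\{x\}}\neq\cc C$, there is a
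non-zero finitely generated $\cc S_{X\setminus\{x\}}$-torsionfree
object $P$. Every non-zero finitely generated $M\subseteq P$ has $x\in
K(M)$. In particular $x\in V\cap K(P)\subseteq W_P$, so $\cc
S_{W_P}\vee\cc S_{X\setminus\{x\}}=\cc C$. By~\eqref{join}, $P$ has a
non-zero finitely generated subobject $M\in\cc S_{W_P}$.
By~\eqref{agree} we have $M\in\cc S_U$, and hence $x\in K(M)\subseteq
U$. Thus $V=U$ is open.
\end{proof}

For the converse we use square-zero extensions of commutative rings.
Let $Z$ be a Hausdorff space with a basis of compact open sets, and let
$\rho\subseteq Z\times Z$ be any relation. Call $U\subseteq Z$ {\it
stable\/} if $p\in U$ and $(p,q)\in\rho$ imply $q\in U$.

Let $A$ be the algebra of locally constant, compactly supported
functions $Z\to k$. Let $I$ be the vector space with basis
$y_{p,q,n}$, where $(p,q)\in\rho$ and $n\in\bb N$. We make it an
$A$-bimodule by
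   $$f\,y_{p,q,n}=f(p)y_{p,q,n},\qquad y_{p,q,n}\,f=f(q)y_{p,q,n}.$$
Put $R=A\oplus I$ with $I^2=0$. For a compact open set $K$ let $1_K\in
A$ be its characteristic function. By $\Mod R$ we mean the category of
right $R$-modules $M$ with $M=\bigcup_KM1_K$. It has the finitely
generated projective generators $1_KR$, so it is a locally finitely
presented Grothendieck category. If $Z$ is compact, then $R$ is unital
and $\Mod R$ has its usual meaning.

Regarded as an $A$-module, $M$ has a stalk $M_z=\varinjlim_{K\ni
z}M1_K$ at each point $z\in Z$. The stalk functors are exact and
preserve direct sums. We write $k_z$ for the one-dimensional
$R$-module on which $I$ acts as zero and $f\in A$ acts as $f(z)$.

\begin{thm}\label{ring}
The map
   $$U\longmapsto\cc S_U=\{M\in\Mod R\mid M_z=0\textrm{ for all }z\notin U\}$$
is an isomorphism from the lattice of stable open subsets of $Z$ onto
$\latfl(\Mod R)$.
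\end{thm}

\begin{proof}
Let $U$ be stable and open. The subcategory $\cc S_U$ is localizing.
The elements of a module $M$ whose germs vanish outside $U$ form the
subspace $\bigcup_{K\subseteq U}M1_K$. This is an $R$-submodule,
because $1_Ky_{p,q,n}\neq0$ implies $p\in U$ and hence $q\in U$. It
therefore equals $t_{\cc S_U}(M)$. This description shows that
$t_{\cc S_U}$ commutes with direct limits, so $\cc S_U$ satisfies (F1).
Since $k_z\in\cc S_U$ if and only if $z\in U$, our map is an order
embedding.

Now let $\cc S$ be of finite type and put $U=\{z\in Z\mid k_z\in\cc
S\}$. Let $p\in U$ and let $K$ be a compact open neighbourhood of $p$.
Apply (F2) to the evaluation map $1_KR\to k_p$. We get finitely many
elements $f_i+y_i\in1_KR$, with $f_i\in A$, $f_i(p)=0$ and $y_i\in I$,
which generate a submodule $H$ such that $1_KR/H\in\cc S$.

The $f_i$ vanish on a compact open neighbourhood $K'\subseteq K$ of
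$p$. So $1_{K'}A$, with $I$ acting as zero, is a quotient of $1_KR/H$
and lies in $\cc S$. So do its quotients $k_z$, $z\in K'$. Hence $U$ is
open. By compactness it also follows that $1_{K''}A\in\cc S$ for every
compact open $K''\subseteq U$.

Suppose $(p,q)\in\rho$. Choose $n$ such that $y_{p,q,n}$ occurs in none
of the $y_i$. For $g\in A$ and $y\in I$, the $I$-component of
$(f_i+y_i)(g+y)$ is $f_iy+y_ig$. It does not involve $y_{p,q,n}$,
because $f_i(p)=0$. So the coefficient of $y_{p,q,n}$ defines an
epimorphism $1_KI\to k_q$ which vanishes on $H\cap1_KI$. Thus $k_q$ is
a subquotient of $1_KR/H$, and $q\in U$. We have shown that $U$ is
stable.

It remains to prove $\cc S=\cc S_U$. Every module $M$ is an extension
of $M/MI$ by $MI$, so it is enough to compare the two subcategories on
modules $M$ with $MI=0$. If such a module lies in $\cc S$ and
$M_z\neq0$, then $k_z$ is a quotient of $M$, so $z\in U$. Conversely,
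if it lies in $\cc S_U$, then it is a quotient of a direct sum of
modules $1_{K''}A$ with $K''\subseteq U$, so it lies in $\cc S$.
\end{proof}

\begin{proof}[Proof of the theorem on finite localizations]
The conditions are necessary by Proposition~\ref{kspace}. A compact
Hausdorff space is a quotient of a compact, totally disconnected
Hausdorff space, namely of the Stone--\v Cech compactification of its
underlying discrete set. A Hausdorff $k$-space is a quotient of the
disjoint union of its compact subsets. So in both cases there is a
quotient map $\pi:Z\to X$ with $Z$ as above, and $Z$ can be taken
compact if $X$ is compact. Let $\rho=\{(p,q)\mid\pi(p)=\pi(q)\}$. The
stable open subsets of $Z$ are exactly the preimages of the open
subsets of $X$. By Theorem~\ref{ring}, $\latfl(\Mod R)\cong\lato(X)$.
\end{proof}

\begin{rem}
The construction does not require $X$ to be Hausdorff. It realizes the
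topology of every quotient of a locally compact Hausdorff space by a
locally finitely presented category. This includes all first countable
spaces. It realizes the topology of every quotient of a compact
Hausdorff space by a unital ring.
\end{rem}

\section{Module categories}

We conclude with the lattice of all localizing subcategories of $\Mod
R$, that is, of all hereditary torsion theories of a unital ring $R$.

\begin{cor}\label{interval}
For every frame $L$ there are a $k$-algebra $R$ and a localizing
subcategory $\cc T\subseteq\Mod R$ such that
   $$L\cong\{\cc S\in\latl(\Mod R)\mid\cc S\supseteq\cc T\}.$$
\end{cor}

\begin{proof}
Write $L\cong\latl(\cc C)$ with $\cc C$ a $k$-linear Grothendieck
category. By the Gabriel--Popescu theorem~\cite[X.4]{St}, $\cc C$ is
equivalent to $\Mod R/\cc T$, where $R$ is the endomorphism algebra of
a generator. The localizing subcategories of $\Mod R/\cc T$ correspond
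to those of $\Mod R$ containing $\cc T$.
\end{proof}

One cannot take $\cc T=0$ in general. Every non-zero module has a
simple subquotient, so every non-zero element of $\latl(\Mod R)$ lies
above an atom, and the atoms are the $\surd S$ with $S$ simple.
Adjoining a new least element to $L$ removes this obstruction, but
there is a further one. Say that a set $D$ of non-zero elements of a
Boolean algebra is {\it dense below\/} $b$ if every non-zero $c\leq b$
lies above a member of $D$.

\begin{prop}\label{obstr}
Suppose $\latl(\Mod R)$ is obtained from a non-trivial atomless
complete Boolean algebra $B$ by adjoining a new least element. Then
there is a countable set which is dense below some non-zero $b\in B$.
In particular, $B$ is not the Lebesgue measure algebra of $[0,1]$.
\end{prop}

\begin{proof}
The zero of $B$ is the only atom of $\latl(\Mod R)$, so it is the
subcategory $\cc A$ of semiartinian modules. Choose a non-zero $\cc
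A$-torsionfree module $M$. If $M$ had a uniform submodule $M'$, then
$\cc T(M')$ would be a prime element of $B$, and its complement would
be an atom of $B$. So $M$ has no uniform submodules. We can therefore
choose non-zero cyclic submodules $X_\sigma\subseteq M$, indexed by the
finite binary words, with $X_{\sigma0}\oplus X_{\sigma1}\subseteq
X_\sigma$. Put
   $$Y_\emptyset=0,\qquad Y_{\sigma0}=Y_\sigma+X_{\sigma1},\qquad
     Y_{\sigma1}=Y_\sigma+X_{\sigma0}.$$
Then $X_\sigma\cap Y_\sigma=0$. Since the $X_\sigma$ are cyclic, Zorn's
lemma gives a submodule $N\subseteq M$ maximal with the property that
$X_\sigma\not\subseteq Y_\sigma+N$ for all $\sigma$. Consider the
non-zero cyclic modules
   $$Q_\sigma=(X_\sigma+Y_\sigma+N)/(Y_\sigma+N).$$
If $P$ is the image of $X_{\sigma1}$ in $Q_\sigma$, then $Q_{\sigma1}$
is a quotient of $P$ and $Q_{\sigma0}$ is a submodule of $Q_\sigma/P$.

We claim that no $Q_\sigma$ is semiartinian. A non-zero cyclic
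semiartinian module $Q$ has Loewy length $\alpha+1$ for some ordinal
$\alpha$, and $Q/\soc_\alpha Q$ has finite length $n>0$. If the claim
fails, choose a semiartinian $Q_\sigma$ with $(\alpha,n)$
lexicographically least. Let $\ell(Q)$ denote the length of
$Q/\soc_\alpha Q$. The functor $\soc_\alpha$ is a left exact
subfunctor of the identity, so
   $$\ell(Q_{\sigma1})+\ell(Q_{\sigma0})\leq
     \ell(P)+\ell(Q_\sigma/P)\leq\ell(Q_\sigma)=n.$$
By minimality both terms on the left are at least $n$. This
contradiction proves the claim. So each $\surd Q_\sigma$ is a non-zero
element of $B$.

Let $N'/N$ be a non-zero submodule of $M/N$. By maximality of $N$ we
have $X_\sigma\subseteq Y_\sigma+N'$ for some $\sigma$, and then
$Q_\sigma$ is a subquotient of $N'/N$. In particular, the non-zero
module $M/N$ is $\cc A$-torsionfree. Thus $\cc T(M/N)$ is an element of
$B$ whose complement $b$ is non-zero. If $\cc S\leq b$ is non-zero in
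$B$, then $t_{\cc S}(M/N)\neq0$, so $\cc S$ contains some $Q_\sigma$.
Hence the countably many elements $\surd Q_\sigma$ are dense below $b$.

In the measure algebra no countable set $\{d_1,d_2,\ldots\}$ is dense
below a non-zero $b$. Indeed, choose non-zero $d'_i\leq d_i$ whose
total measure is less than that of $b$. Then
$b\wedge\neg\bigvee_id'_i$ is non-zero and lies above no $d_i$.
\end{proof}

\end{document}
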